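\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\Min}{\mathrm{M}}
\newcommand{\Conv}{\operatorname{Conv}(\R^n,\R)}
\newcommand{\PLV}[1]{\mathrm{P}_{#1}\mathrm{LV}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Div}{div}
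\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Lip}{Lip}

\title[Coefficient measures of polynomial local functionals]{The coefficient measures of polynomial local functionals on convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knoerr showed that a continuous polynomial local functional on convex functions is given on $C^2$ functions by finitely many polynomials integrated against Radon measures, and left open which measures occur. We establish a necessary and sufficient condition. It rests on a domination theorem: the measures are bounded by the mixed Monge--Amp\`ere measures of a single convex function. We also show that, up to sets of arbitrarily small mass, they are characterized by a pointwise linear condition. Applications include a Jordan decomposition, sharp dimension bounds, and $C^2$ rectifiability.
\end{abstract}

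\maketitle
\tableofcontents

\section{Introduction}

Let $\Conv$ be the space of finite convex functions on $\R^n$ with the topology of locally uniform convergence, and let $\M(\R^n)$ be the space of signed Radon measures with the weak* topology. A map $\Psi:\Conv\to\M(\R^n)$ is a \emph{local functional} if $\Psi(f)$ and $\Psi(h)$ agree on every open set on which $f$ and $h$ agree. It is \emph{polynomial of degree at most $d$} if, for every $f$, the measure $\Psi(f+\ell)$ is a polynomial of degree at most $d$ in the affine function $\ell$. Following Knoerr \cite{K1}, we write $\PLV{d}(\R^n)$ for the space of continuous functionals with these two properties. We work with real measures throughout; complex functionals are covered by taking real and imaginary parts.

The basic examples are the Monge--Amp\`ere operator $\MA$ and the mixed operators
\[
f\mapsto \MA_k(f,g):=\MA(f[k],g[n-k]),\qquad 0\le k\le n,
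\]
where $g$ is a fixed convex function and the brackets indicate multiplicities. If $g$ is not smooth, these operators may have singular measures as coefficients.

Let $\Min_{n,k}$ be the span of the $k$-minors of a symmetric $(n\times n)$-matrix $A$, and put $\Min_n=\bigoplus_{k=0}^n\Min_{n,k}$. Let $\Poly$ be the span of the polynomials $(t,p)^\alpha Q(A)$, where $(t,p)\in\R\times\R^n$, $|\alpha|\le d$ and $Q\in\Min_n$. A \emph{coefficient measure} is a $\Poly$-valued Radon measure $\mu$ on $\R^n$. We decompose it as
\[
\mu=\sum_{|\alpha|\le d}\sum_{k=0}^n (t,p)^\alpha\mu_{\alpha,k},\qquad \mu_{\alpha,k}\in\M(\R^n)\otimes\Min_{n,k}.
\]
Evaluation of the polynomial is written with square brackets, so $\mu_{\alpha,k}[A]$ is a signed measure for each matrix $A$. For $f\in C^2(\R^n)$ we set
\[
\Psi_\mu(f):=\mu[f,\nabla f,D^2f]\in\M(\R^n).
\]
In this notation, Knoerr's representation theorem reads as follows.

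\begin{theorem}[{\cite[Theorem A]{K2}, with \cite[Theorem D]{K1}}]\label{thm:Knoerr}
For every $\Psi\in\PLV{d}(\R^n)$ there is a unique coefficient measure $\mu$ such that $\Psi(f)=\Psi_\mu(f)$ for all convex $f\in C^2(\R^n)$.
\end{theorem}

We call $\mu$ \emph{admissible} if it arises in this way. Not every coefficient measure is admissible, and the problem of determining the properties of the admissible ones is raised in \cite{K2}. They are known for functionals that are homogeneous of degree $0$ or $n+d$ \cite[Theorem C]{K1} and for smooth functionals \cite[Theorem B]{K2}; see \cite{K3} for a counterpart of the latter result on convex bodies. Further examples come from closed positive supercurrents \cite{Lag,Ber}. This article addresses the general problem.

Put $q_A(x)=\frac12\langle Ax,x\rangle$. We call $\mu$ \emph{dominated} if there are $g\in\Conv$ and a non-negative $w\in C(\R^n)$ such that
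\begin{equation}\label{eq:dominated}
\big|\mu_{\alpha,k}[A]\big|\le w\,\MA_k(q_A,g)\qquad\text{for all }\alpha,k\text{ and all }A\ge0.
\end{equation}
Our first result says that no polynomial local functional is more singular than the basic examples.

\begin{maintheorem}\label{main:domination}
The following are equivalent for a coefficient measure $\mu$.
\begin{enumerate}
\item For every ball $B$ and every compact $K\subset\Conv$,
\[
\sup\{|\Psi_\mu(f)|(B):f\in K\cap C^2(\R^n)\}<\infty.
\]
\item $\mu$ is dominated.
\end{enumerate}
In particular, the coefficient measure of every $\Psi\in\PLV{d}(\R^n)$ is dominated. If $g$ is as in \eqref{eq:dominated}, then $\Psi(f)$ has a locally bounded density with respect to $\MA(f+g)$ for every $f\in\Conv$. Moreover, each element of $\PLV{0}(\R^n)$ is a difference of two elements with values in the non-negative measures.
\end{maintheorem}

Domination alone does not imply admissibility. On the real line, $f\mapsto 1_{(0,\infty)}f''$ is dominated but has no continuous extension to $f(x)=|x|$. On the other hand,
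\[
f\mapsto 1_{(0,\infty)}f''+f'(0)\delta_0=(1_{(0,\infty)}f')'
\]
does extend. The missing condition must therefore couple the components $\mu_{\alpha,k}$.

By a partition of unity, $\mu$ is admissible if and only if $\chi\mu$ is admissible for all $\chi\in C_c(\R^n)$. So assume that $\mu$ has compact support in the open ball $B_R$ about the origin. For smooth $f$ and $u$, write
\begin{equation}\label{eq:linearization}
D\Psi_\mu(f)u:=\frac{d}{ds}\Big|_0\Psi_\mu(f+su)=a_f:D^2u+\langle b_f,\nabla u\rangle+c_fu,
\end{equation}
where $a_f,b_f,c_f$ are measures with values in symmetric matrices, vectors and scalars, and $A:G=\operatorname{tr}(AG)$. The total mass $Z_\mu(f):=\Psi_\mu(f;\R^n)$ then has the Euler--Lagrange distribution
\[
\mathcal E_\mu(f):=\Div\Div a_f-\Div b_f+c_f .
\]
For convex $h$, the matrix-valued measure $\cof D^2h$ is defined by $A:\cof D^2h=n\MA_1(q_A,h)$ for $A\ge0$. Let $\K$ be the set of smooth convex $1$-Lipschitz functions $f$ with $|f(0)|\le1$.

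\begin{maintheorem}\label{main:characterization}
The following are equivalent for a coefficient measure $\mu$ with compact support in $B_R$.
\begin{enumerate}
\item $\mu$ is admissible.
\item $\mu$ is dominated, and $Z_\mu|_\K$ extends continuously to the closure of $\K$.
\item $\mu$ is dominated, and for every $\eps>0$ there is $C_\eps$ with the following property. For every $f\in\K$ there are a scalar measure $\nu$ and a matrix-valued measure $\rho$ on $\overline{B_{4R}}$, and a convex $1$-Lipschitz function $h$, such that
\[
\mathcal E_\mu(f)=\nu+\Div\Div\rho,\qquad |\nu|(\R^n)\le C_\eps,\qquad 0\le\rho\le\eps\cof D^2h.
\]
\end{enumerate}
\end{maintheorem}

Together with Theorem~\ref{thm:Knoerr}, this characterizes $\PLV{d}(\R^n)$ for all $n$ and $d$. In general, condition (3) still involves the auxiliary function $f$, and we have no formulation without it. The next result gives two cases in which $f$ disappears. As in \cite{K2}, a functional is \emph{strongly continuous} if its translates depend continuously on the translation vector with respect to the semi-norms $\Psi\mapsto\sup_{f\in K}|\Psi(f)|(B)$, where $K$ is compact and $B$ is a ball.

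\begin{maincorollary}\label{main:explicit}
\begin{enumerate}
\item Let $a,b,c$ be measures with compact support in $B_R$. Then
\[
f\mapsto a:D^2f+\langle b,\nabla f\rangle+cf
\]
extends to a continuous local functional if and only if both of the following hold.
\begin{enumerate}
\item $\pm a\le C\cof D^2g$ for some convex $g$ and some $C>0$.
\item For every $\eps>0$ there are a convex $1$-Lipschitz function $h$ and a measure $\rho$ on $\overline{B_{4R}}$ with $0\le\rho\le\eps\cof D^2h$ such that $\Div\Div(a-\rho)-\Div b$ is a measure.
\end{enumerate}
\item A coefficient measure $\mu$ belongs to a strongly continuous element of $\PLV{d}(\R^n)$ if and only if for every ball $B$ and every $\eps>0$ there are $P\in C^\infty(\R^n,\Poly)$ and a convex $1$-Lipschitz function $g$ such that
\[
\big|(\mu-P\vol)_{\alpha,k}[A]\big|\le\eps\MA_k(q_A,g)\quad\text{on }B,\qquad\text{for all }\alpha,k\text{ and }A\ge0.
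\]
\end{enumerate}
\end{maincorollary}

Part (1) covers all $1$-homogeneous functionals. Since the degrees $0$ and $2$ are known, it completes the explicit description of $\PLV{0}(\R^2)$.

If a set of small mass may be discarded, admissibility becomes a pointwise linear condition in every degree. Call $g$ a \emph{potential} of a non-negative Radon measure $\lambda$ if $g-q_I$ is convex and $\lambda\ll\MA(g)$. Potentials always exist. The gradient of the Legendre transform $g^*$ is Lipschitz and pushes Lebesgue measure forward to $\MA(g)$. By Lemma~\ref{lem:bundle}, there is a Borel field of subspaces $T_g$ with
\[
\ran D^2g^*(y)=T_g(\nabla g^*(y))\qquad\text{for almost every }y,
\]
and up to $\lambda$-null sets this field does not depend on the potential. We denote it by $T(\lambda,\cdot)$. For example, if $\lambda$ is Lebesgue measure on a subspace $E$, the potential $q_I+\operatorname{dist}(\cdot,E)$ gives $T(\lambda,x)=E$.

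\begin{maintheorem}\label{main:structure}
Let $\mu=P\lambda$ be a coefficient measure, where $\lambda\ge0$ and $P\in L^1_{\mathrm{loc}}(\lambda,\Poly)$. The following are equivalent.
\begin{enumerate}
\item For $\lambda$-almost every $x$, the polynomial $P(x)[t,p,A]$ depends on $A$ only through the restriction of the quadratic form $A$ to $T(\lambda,x)$.
\item For every $\eps>0$ there are an admissible $\tilde\mu$ and a closed set $F$ such that $\tilde\mu=\mu$ on $F$ and $(|\mu|+|\tilde\mu|)(\R^n\setminus F)<\eps$.
\item Some sequence of admissible coefficient measures converges to $\mu$ in total variation on every ball.
\end{enumerate}
\end{maintheorem}

Thus every admissible measure satisfies (1), and no further pointwise restriction holds. Finally, domination has the following geometric consequences.

\begin{maincorollary}\label{main:size}
Let $\mu$ be admissible. Then $|\mu_{\alpha,k}|(B_r(x))\le Cr^k$ for $r\le1$, locally uniformly in $x$, and the exponent is optimal. For $1\le k\le n-1$, the restriction of $\mu_{\alpha,k}$ to any Borel set of $\sigma$-finite $\mathcal H^k$-measure is concentrated on countably many $k$-dimensional $C^2$ submanifolds.
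\end{maincorollary}

\subsection{Plan of the article}
The main step is Theorem~\ref{main:domination}. After mollification, \eqref{eq:dominated} follows from a convex constraint on $D^2g$. We take the Perron envelope of the functions satisfying this constraint. Its Monge--Amp\`ere mass grows like the $n$th power of its size, whereas the hypothesis bounds this mass by the $k$th power. For $k<n$ this gives an a priori estimate.

Several ideas are borrowed. Comparing forms by means of an auxiliary solution of a Monge--Amp\`ere-type equation is familiar in K\"ahler geometry, and the approach was suggested by \cite{Pop} and \cite{FM}. Perron's method, infimal convolution and the Aleksandrov estimate are used as in the theory of viscosity solutions \cite{CIL,CC}, and the regularized maximum as in \cite{Dem}. The proof of Theorem~\ref{main:characterization} uses an integration by parts in the manner of Bedford and Taylor \cite{BT}, and the description of the dual cone of the convex functions due to Lions \cite{Lions}, which we rederive in the form needed. The field $T(\lambda,\cdot)$ plays the role that the decomposability bundle \cite{AM} plays for Lipschitz functions. We study it through the Lipschitz parametrization of monotone graphs, see \cite{AA}.

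Section~\ref{sec:prelim} collects facts on convex functions and minors. Theorem~\ref{main:domination} is proved in Section~\ref{sec:domination}. Section~\ref{sec:characterization} contains the proofs of Theorem~\ref{main:characterization} and Corollary~\ref{main:explicit}, and Section~\ref{sec:structure} those of Theorem~\ref{main:structure} and Corollary~\ref{main:size}.

\section{Preliminaries}\label{sec:prelim}

Balls are open, and the matrices $A,G,H$ are symmetric. Constants $C_n$ depend only on $n$ and may change from line to line. We fix a norm on $\Poly$ and an even non-negative mollifier $\eta_\delta$ supported in $B_\delta$.

\subsection{Convex functions and mixed Monge--Amp\`ere operators}

A subset of $\Conv$ is relatively compact if and only if it is locally uniformly bounded, and it is then locally uniformly Lipschitz. A convex $L$-Lipschitz function on a ball has a convex $L$-Lipschitz extension to $\R^n$, namely the supremum of its supporting affine functions.

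Recall that $\MA(f;Y)=\vol(\partial f(Y))$ for Borel sets $Y$. The mixed Monge--Amp\`ere measure of $n$ convex functions is non-negative, locally determined, jointly weak* continuous, and additive and positively homogeneous in each argument, see for example \cite{CLM}. In particular, $\MA_k(f,g)$ increases if a convex function is added to $f$ or $g$. For $f,g\in C^2(\R^n)$ it has the density $D_k(D^2f,D^2g)$, where $\det(sA+G)=\sum_k\binom nk s^kD_k(A,G)$. The identity $\MA(f+g)=\sum_k\binom nk\MA_k(f,g)$ gives
\begin{equation}\label{eq:mass}
\MA_k(f,g;\R^n)\le C_n\qquad\text{if $f$ and $g$ are $1$-Lipschitz.}
\end{equation}
We will also use that inequalities $|\nu_j|\le\sigma_j$ between measures on an open set pass to weak* limits.

\begin{lemma}\label{lem:freeze}
Let $\mu\in\M(\R^n)\otimes\Min_{n,k}$ satisfy $|\mu[A]|\le w\MA_k(q_A,g)$ for all $A\ge0$. Then $|\mu[D^2f]|\le w\MA_k(f,g)$ for all convex $f\in C^2(\R^n)$.
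\end{lemma}

\begin{proof}
The $\Min_{n,k}$-valued measures $D_k(\cdot,D^2(g*\eta_\delta))\vol$ converge weakly* after evaluation at any $A\ge0$, and these evaluations span the dual of $\Min_{n,k}$. So the measures converge to some $\gamma$, and $\MA_k(f,g)=\gamma[D^2f]$ for convex $f\in C^2(\R^n)$. Take densities of $\mu$ and $\gamma$ with respect to $|\mu|+|\gamma|$. Almost everywhere, they satisfy the assumed inequality for all rational $A\ge0$, and hence for all $A\ge0$. Now insert $A=D^2f(x)$.
\end{proof}

For $k=1$, this proof shows that $\cof D^2g$ is the weak* limit of $\cof D^2(g*\eta_\delta)\vol$. Hence it is positive semi-definite and divergence free, and $D^2f:\cof D^2g=n\MA_1(f,g)$ for convex $f\in C^2(\R^n)$.

\subsection{Minors of symmetric matrices}

For $Q\in\Min_{n,k}$ define
\begin{align*}
N(Q,G)&:=\sup_{A\ge0}\frac{|Q(A)|}{\det(A+G)}&&\text{for }G>0,\\
S(Q,G)&:=\max_{0\le A\le I}|Q(G^{1/2}AG^{1/2})|&&\text{for }G\ge0.
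\end{align*}

\begin{lemma}\label{lem:norms}
\begin{enumerate}
\item $N$ and $S$ are continuous, and they are norms in $Q$ for each $G>0$.
\item $N(Q,\cdot)$ is convex, non-increasing, and homogeneous of degree $k-n$.
\item For $G>0$ and $A\ge0$,
\[
N(Q,G)\det G\le C_nS(Q,G),\qquad |Q(A)|\le C_nN(Q,G)D_k(A,G).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The $k$-minors of $A\ge0$ form a positive semi-definite matrix with trace $\binom nkD_k(A,I)\le\det(A+I)$, so each of them is bounded by this trace. Thus $N(\cdot,I)$ is finite, and (3) holds for $G=I$ because all norms on $\Min_{n,k}$ are equivalent. By the Cauchy--Binet formula, $Q_G(A):=Q(G^{1/2}AG^{1/2})$ belongs to $\Min_{n,k}$. Moreover,
\begin{gather*}
N(Q,G)\det G=N(Q_G,I),\qquad S(Q,G)=S(Q_G,I),\\
D_k(G^{1/2}AG^{1/2},G)=D_k(A,I)\det G.
\end{gather*}
This proves (1) and (3). For (2), note that $G\mapsto1/\det(A+G)$ is log-convex and non-increasing. The homogeneity follows by rescaling $A$.
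\end{proof}

Fix a finite set $\G$ of positive semi-definite matrices such that no non-zero polynomial of degree at most $n$ on the symmetric matrices vanishes on $\G$. For a subspace $E\subset\R^n$, let $\Min(E)$ consist of those elements of $\Min_n$ that depend only on the restriction $A|_E$ of the quadratic form $A$. This is the span of the minors of $A|_E$, and it is invariant under translations in $A$.

\begin{lemma}\label{lem:algebra}
Let $\Gamma\in\Min(E)$ and $r=\dim E$.
\begin{enumerate}
\item If $Q\in\Min_n$ and $|Q(A)|\le\Gamma(A)$ for all $A\ge0$, then $Q\in\Min(E)$.
\item If the $r$-homogeneous part of $\Gamma$ is non-zero, then the polynomials $\Gamma(\cdot+G)$, $G\in\G$, span $\Min(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $A$ in blocks with respect to $E\oplus E^\perp$. For fixed $A_{11}>0$ and $A_{12}$, we have $A\ge0$ for all $A_{22}$ in a translate of the positive cone. The polynomial $Q$ is bounded there, so it does not depend on $A_{22}$. It is then bounded in $A_{12}$, so it does not depend on $A_{12}$ either.

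(2) Identify $\Min(E)$ with $\Min_r$. We first show that the translates of $\det$ span $\Min_r$. The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\det(I+AG)=\sum_m m(A)m(G),
\end{equation}
where $m$ runs through all minors, indexed by their sets of rows and columns. Suppose that a linear form $\Lambda$ vanishes on all translates of $\det$. For invertible $G$, the left side of \eqref{eq:CB} is a multiple of $\det(A+G^{-1})$. Hence the polynomial $\sum_m\Lambda(m)m$ is zero. Applying $\Lambda$ to it gives $\sum_m\Lambda(m)^2=0$, so $\Lambda=0$.

The translates and the partial derivatives of a polynomial have the same span. So the derivatives of $\det$ of order $r-j$ span $\Min_{r,j}$. The corresponding derivatives of $\Gamma$ agree with these up to a non-zero factor and elements of $\Min_r$ of degree less than $j$. By induction on $j$, the translates of $\Gamma$ span $\Min_r$. Finally, a linear form that vanishes on $\Gamma(\cdot+G)$ for $G\in\G$ vanishes on all translates, by the choice of $\G$.
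\end{proof}

\section{Domination by mixed Monge--Amp\`ere operators}\label{sec:domination}

For compactly supported $\mu\in\M(\R^n)\otimes\Min_{n,k}$ put
\[
\|\mu\|_*:=\sup\big\{|\mu[D^2f]|(\R^n): f\text{ smooth, convex and $1$-Lipschitz}\big\}.
\]
For $P\in C_c(\R^n,\Min_{n,k})$ we write $\|P\|_*=\|P\vol\|_*$.

\subsection{An oscillation estimate}

A bound on the total variation controls $P$ not only at the Hessian of a convex function, but at all positive semi-definite matrices below it.

\begin{lemma}\label{lem:oscillation}
Let $P\in C_c(\R^n,\Min_{n,k})$ satisfy $\|P\|_*\le1$, and let $L>0$. If $h\in C^{1,1}(\R^n)$ is convex and $L$-Lipschitz, then
\[
\int_{\R^n}S(P(x),D^2h(x))\,dx\le C_nL^k.
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $L=1$. The functions $(1-\delta)h*\eta_\delta+\delta\sqrt{1+|x|^2}$ are $1$-Lipschitz, and their Hessians converge to $D^2h$ almost everywhere. By Fatou's lemma we may therefore assume that $h$ is smooth and $D^2h>0$.

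Choose a function in $C_c^\infty(B_1)$ whose Hessian takes every value in $\G$. Let $u$ be a positive multiple of it, so small that $\pm D^2u\le I/2$. If $Q\in\Min_{n,k}$ and $Q(I+D^2u)\equiv0$, then $Q=0$ by the choice of $\G$. Hence there is $c>0$, depending only on $n$, with
\begin{equation}\label{eq:testnorm}
\frac1{\vol(B_1)}\int_{B_1}|Q(I+D^2u)|\,dx\ge c\,S(Q,I)\qquad\text{for all }Q\in\Min_{n,k}.
\end{equation}

The ellipsoids $x+rD^2h(x)^{-1/2}\overline{B_1}$ with $x\in\supp P$ have bounded eccentricity. Given $\delta>0$, Vitali's covering theorem provides finitely many disjoint ones,
\[
O_i=x_i+r_iG_i^{-1/2}\overline{B_1},\qquad G_i=D^2h(x_i),
\]
of diameter less than $\delta$, which cover $\supp P$ up to a set of volume $\delta$. Put
\[
z_i(x)=G_i^{1/2}(x-x_i)/r_i,\qquad \tilde h=h+\sum_ir_i^2\,u\circ z_i.
\]
On $O_i$ we have
\[
D^2\tilde h=G_i^{1/2}\big(I+(D^2u)\circ z_i\big)G_i^{1/2}+o(1),
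\]
uniformly as $\delta\to0$. Thus $\tilde h$ is convex for small $\delta$. It is also $1$-Lipschitz, since its derivative along any line is monotone and agrees with that of $h$ outside a compact set. By \eqref{eq:testnorm} and uniform continuity,
\begin{align*}
1\ge\sum_i\int_{O_i}|P(x)[D^2\tilde h(x)]|\,dx
&\ge c\sum_i\vol(O_i)S(P(x_i),G_i)-o(1)\\
&\ge c\int_{\R^n} S(P,D^2h)\,dx-o(1).\qedhere
\end{align*}
\end{proof}

\subsection{Construction of the dominating function}

\begin{lemma}\label{lem:Perron}
Let $k<n$ and let $P\in C_c(B_1,\Min_{n,k})$ satisfy $\|P\|_*\le1$. Then there is a smooth function $v$ on $\overline{B_4}$ with $|v|\le C_n$, $D^2v>0$, and $N(P(x),I+D^2v(x))<1$ for all $x$.
\end{lemma}

\begin{proof}
\emph{Step 1: the envelope.} Let $\mathcal V$ be the set of all $v\in C^\infty(\overline{B_4})$ such that
\begin{equation}\label{eq:subsolution}
v<0,\qquad D^2v>0,\qquad N(P,I+D^2v)<1
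\end{equation}
on $\overline{B_4}$. Since $k<n$, Lemma~\ref{lem:norms}(2) provides $s>0$ such that $s(|x|^2-16)-\tau\in\mathcal V$ for all $\tau>0$. Hence $g:=\sup\mathcal V$ is convex and continuous on $\overline{B_4}$, and it vanishes on the boundary.

For $\tau>0$ let $\vartheta$ be a smooth convex function on $\R$ with $\vartheta(t)=|t|$ for $|t|\ge\tau$, and put
\[
m_\tau(v_1,v_2)=\tfrac12\big(v_1+v_2+\vartheta(v_1-v_2)\big).
\]
This function lies between $\max(v_1,v_2)$ and $\max(v_1,v_2)+\tau$, and it equals the maximum where $|v_1-v_2|\ge\tau$. Moreover $|\vartheta'|\le1$ and
\[
D^2m_\tau(v_1,v_2)\ge\frac{1+\vartheta'}2D^2v_1+\frac{1-\vartheta'}2D^2v_2 .
\]
By Lemma~\ref{lem:norms}(2), if $v_1$ and $v_2$ satisfy \eqref{eq:subsolution} on a compact set, then so does $m_\tau(v_1,v_2)$ for small $\tau$. In particular, $\mathcal V$ is directed upwards. By compactness, $g$ is a uniform limit of elements of $\mathcal V$. It therefore suffices to show that $m:=-\min g\le C_n$. We may assume that $m>0$, and then $g<0$ on $B_4$.

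\emph{Step 2: the supersolution property.} Suppose that a quadratic polynomial $q$ with Hessian $G>0$ touches $g$ from below at $z\in B_4$, that is, $q(z)=g(z)$ and $q\le g$ near $z$. We claim that
\begin{equation}\label{eq:super}
N(P(z),I+G)\ge1.
\end{equation}
Assume the contrary. For small $r,\beta>0$ we have $q\le g$ on $\overline{B_r(z)}\subset B_4$, and the function $\tilde q=q+\beta(r^2/2-|x-z|^2)$ satisfies \eqref{eq:subsolution} on this ball. Since $\tilde q<g$ on $\partial B_r(z)$, there is $v\in\mathcal V$ with $\tilde q<v$ on $\partial B_r(z)$. For small $\tau$, the function equal to $m_\tau(v,\tilde q)$ on $B_r(z)$ and to $v$ elsewhere belongs to $\mathcal V$. Its value at $z$ is at least $\tilde q(z)>g(z)$, a contradiction.

\emph{Step 3: the estimate.} Put $L=m/9$. For $\eps>0$ let
\[
\kappa(x)=L\sqrt{\eps^2+|x|^2},\qquad h(x)=\min_{z\in\overline{B_4}}\big(g(z)+\kappa(x-z)\big),\quad x\in\R^n.
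\]
The function $h$ is convex and $L$-Lipschitz, and $h-\frac L\eps q_I$ is concave. So $h\in C^{1,1}(\R^n)$. Since $h(x)-L|x|$ is bounded below, the image of $\nabla h$ contains $B_L$. For $U=\{|\nabla h|<L/2\}$ the area formula gives
\begin{equation}\label{eq:ABP}
\vol(B_{L/2})\le\int_U\det D^2h\,dx.
\end{equation}

Let $x\in U$ be a point at which $\nabla h$ is differentiable and $G:=D^2h(x)>0$, and let $z$ be a minimizer in the definition of $h(x)$. The oscillation of $\kappa(x-\cdot)$ on $\overline{B_4}$ is at most $8L<m$, so $z\in B_4$. Also $\nabla h(x)=\nabla\kappa(x-z)$, and therefore $|x-z|<\eps$. For small $\xi$,
\[
g(z+\xi)\ge h(x+\xi)-\kappa(x-z),
\]
with equality at $\xi=0$. So for every $s\in(0,1)$, a quadratic polynomial with Hessian $sG$ touches $g$ from below at $z$. Letting $s\to1$ in \eqref{eq:super} gives $N(P(z),I+G)\ge1$.

Choose $\eps$ so small that $N(P(x)-P(z),I)\le\frac12$ whenever $|x-z|<\eps$. Then
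\[
N(P(x),G)\ge N(P(x),I+G)\ge\tfrac12,
\]
and Lemma~\ref{lem:norms}(3) yields $\det G\le C_nS(P(x),G)$. This inequality is trivial if $\det G=0$, so it holds almost everywhere in $U$. Now \eqref{eq:ABP} and Lemma~\ref{lem:oscillation} give $L^n\le C_nL^k$. Since $k<n$, we obtain $m\le C_n$.
\end{proof}

The following is a quantitative form of Theorem~\ref{main:domination}.

\begin{proposition}\label{prop:key}
Let $\mu\in\M(\R^n)\otimes\Min_{n,k}$ have compact support, and let $M>0$. If $\|\mu\|_*\le M$, then there is a convex $1$-Lipschitz function $g$ with
\[
|\mu[A]|\le C_nM\,\MA_k(q_A,g)\qquad\text{for all }A\ge0.
\]
Conversely, if $|\mu[A]|\le M\MA_k(q_A,g)$ for such a function $g$ and all $A\ge0$, then $\|\mu\|_*\le C_nM$.
\end{proposition}

\begin{proof}
The converse follows from Lemma~\ref{lem:freeze} and \eqref{eq:mass}. For the first claim we may take $M=1$. Let $s(x)=x/R$, $f_R(x)=f(Rx)/R$ and $\mu'=R^{-k}s_*\mu$. Then
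\[
\mu'[D^2f_R]=s_*(\mu[D^2f]),\qquad \MA_k(f_R,g_R)=s_*\MA_k(f,g),
\]
and $f\mapsto f_R$ preserves Lipschitz constants. So we may assume that $\supp\mu\subset B_1$.

For small $\delta$, the function $P_\delta=\mu*\eta_\delta$ is supported in $B_1$. It satisfies $\|P_\delta\|_*\le1$, because
\[
\int|P_\delta[D^2f]|\,dx\le\int\eta_\delta(z)\,\big|\mu[D^2f(\cdot+z)]\big|(\R^n)\,dz.
\]
If $k=n$, write $P_\delta=a_\delta\det$ and take $f(x)=\sqrt{\eps^2+|x-x_0|^2}$. Since $\MA(f)\to\vol(B_1)\delta_{x_0}$ as $\eps\to0$, we get $|a_\delta|\le C_n$. The claim follows by letting $\delta\to0$.

If $k<n$, let $v_\delta$ be given by Lemma~\ref{lem:Perron}. The function $v_\delta+q_I$ is bounded by $C_n$ and $C_n$-Lipschitz on $B_2$. Extend it from $B_2$ to a convex $C_n$-Lipschitz function $g_\delta$ on $\R^n$. By Lemma~\ref{lem:norms}(3),
\[
|P_\delta[A]|\vol\le C_n\MA_k(q_A,g_\delta)\qquad\text{for all }A\ge0.
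\]
Along a sequence $\delta\to0$, the functions $g_\delta$ converge and the inequality passes to the limit. Dividing the limit function by $C_n$ makes it $1$-Lipschitz.
\end{proof}

\subsection{Proof of Theorem~\ref{main:domination}}

It remains to separate the components of a coefficient measure.

\begin{lemma}\label{lem:components}
For every ball $B$ there are $C>0$ and a compact set $K\subset\Conv$ such that every coefficient measure satisfies
\[
\max_{\alpha,k}\|1_B\mu_{\alpha,k}\|_*\le C\sup\{|\Psi_\mu(f)|(B):f\in K\cap C^2(\R^n)\}.
\]
\end{lemma}

\begin{proof}
Choose a finite set $\mathcal A$ of affine functions such that no non-zero polynomial of degree at most $d$ on the space of affine functions vanishes on $\mathcal A$. For each $(x,t,p)$,
\[
Q\mapsto\sum_{\ell\in\mathcal A}|Q(t+\ell(x),p+\nabla\ell)|
\]
is a norm on the polynomials of degree at most $d$ on $\R\times\R^n$. It depends continuously on $(x,t,p)$, so it bounds the coefficients of $Q$ uniformly on compact sets of parameters. Applying this pointwise to a density of $\mu$, we obtain
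\[
\Big|\sum_{k=0}^n s^k\mu_{\alpha,k}[D^2f]\Big|\le C\sum_{\ell\in\mathcal A}|\Psi_\mu(sf+\ell)|\quad\text{on }B
\]
for $f\in\K$ and $s=0,\dots,n$. Inverting the Vandermonde matrix gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:domination}]
Assume (1). By Lemma~\ref{lem:components}, Proposition~\ref{prop:key} applies to $1_{B_i}\mu_{\alpha,k}$ for every integer $i\ge1$. Let $g_{i,\alpha,k}$ be the resulting functions, normalized to vanish at the origin, and put $g=\sum_{i,\alpha,k}2^{-i}g_{i,\alpha,k}$. Then $g$ is finite and convex, and
\[
\MA_k(q_A,g_{i,\alpha,k})\le2^{in}\MA_k(q_A,g).
\]
So \eqref{eq:dominated} holds on each ball with a constant in place of $w$. This proves (2).

If (2) holds, Lemma~\ref{lem:freeze} gives
\begin{equation}\label{eq:pointwisebound}
|\Psi_\mu(f)|\le C\,w\,(1+|f|+|\nabla f|)^d\MA(f+g)
\end{equation}
for convex $f\in C^2(\R^n)$, where $C$ depends only on $n$ and $d$. This implies (1).

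An admissible measure satisfies (1) by the uniform boundedness principle. For arbitrary convex $f$, apply \eqref{eq:pointwisebound} to $f*\eta_\delta$ and let $\delta\to0$. This gives $|\Psi(f)|\le C_B\MA(f+g)$ on every ball $B$. If $d=0$, we obtain in the same way $|\Psi(f)|\le\Phi(f):=Cw\MA(f+g)$. Then $\Phi\in\PLV{0}(\R^n)$, and $\Psi=\Phi-(\Phi-\Psi)$ is the required decomposition.
\end{proof}

\section{Characterization of admissible coefficient measures}\label{sec:characterization}

\subsection{The linearized functional}

Put $\D_L=L(\K-\K)$ and $\|u\|=\sup_x|u(x)|/(1+|x|^2)$. The closure of $L\K$ in $\Conv$ is compact, and $\|\cdot\|$ induces its topology. Hence a real function on $L\K$ extends continuously to the closure if and only if it is uniformly continuous with respect to $\|\cdot\|$.

\begin{lemma}\label{lem:polynomial}
Let $Z$ be a map from $C^\infty(\R^n)$ to a normed space which is a polynomial of degree at most $m$ on every finite dimensional subspace. If $Z$ is bounded on $\K$, then for every $L>0$ it is bounded on $\D_L$, and $(f,u)\mapsto DZ(f)u$ is bounded on $\D_L\times\D_L$. The same holds with ``uniformly continuous'' in place of ``bounded''.
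\end{lemma}

\begin{proof}
Let $u=f_1-f_2$ and $u'=f_1'-f_2'$ with $f_i,f_i'\in L\K$, and put $h=f_2+f_2'$. For $t\in[1,2]$ and $s\in[0,1/(4L)]$, both $s(u+th)$ and $s(u'+th)$ belong to $\K$. Lagrange interpolation gives
\[
Z(u)=\sum_{i,j=0}^mc_{ij}Z(s_i(u+t_jh)),
\]
with nodes in these intervals and with coefficients depending only on $m$ and $L$. The same formula holds for $u'$. This proves both statements about $Z$. Those about the derivative follow, since $DZ(f)u$ is a fixed linear combination of $Z(f+ju)$, $0\le j\le m$.
\end{proof}

Let $\phi\in C_c^\infty(\R^n)$, $f_0,f_1\in\K$ and $u=f_1-f_0$. Then
\[
D^2(\phi u)\ge-C\,D^2\big(f_0+f_1+\sqrt{1+|x|^2}\big),
\]
where $C$ depends only on $\phi$. Consequently,
\begin{equation}\label{eq:multiplier}
\phi\,\D_1\subset\D_L\qquad\text{for some }L=L(\phi).
\end{equation}
In particular, $\phi\in\D_L$.

\begin{lemma}\label{lem:linearized}
Let $\mu$ be dominated, with compact support in $B_R$. There is $C>0$ such that for every $f\in\K$ the measures $a_f,b_f,c_f$ have total variation at most $C$, and $\pm a_f\le C\cof D^2h_f$ for some convex $1$-Lipschitz function $h_f$.
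\end{lemma}

\begin{proof}
By Theorem~\ref{main:domination} and Lemma~\ref{lem:polynomial}, the measures \eqref{eq:linearization} are bounded in total variation for $f\in\K$ and $u\in\D_L$. Taking $u\in C_c^\infty(\R^n)$ equal to $1$, $x_i$ and $x_ix_j$ on $B_R$ bounds $c_f$, $b_f$ and $a_f$ in turn. Taking $u\in\K$ then bounds $\|a_f\|_*$, where symmetric matrices are identified with elements of $\Min_{n,1}$. Now apply Proposition~\ref{prop:key} with $k=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main:characterization}}

\begin{proof}[Proof of Theorem~\ref{main:characterization}]
The implication (1)$\Rightarrow$(2) follows from Theorem~\ref{main:domination} and the compactness of $\supp\mu$.

(2)$\Rightarrow$(1). Fix $\phi\in C_c^\infty(\R^n)$. Let $f_0,f_1,f\in\K$ and $u=f_1-f_0$. The Leibniz rule gives
\begin{equation}\label{eq:Leibniz}
\phi\,D\Psi_\mu(f)u=D\Psi_\mu(f)(\phi u)-u\big(a_f:D^2\phi+\langle b_f,\nabla\phi\rangle\big)-2\langle a_f\nabla\phi,\nabla u\rangle.
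\end{equation}
We claim that the integral of each term on the right tends to zero with $\|u\|$, uniformly in $f_0,f_1,f$. The first integral is $DZ_\mu(f)(\phi u)$, so the claim for it follows from \eqref{eq:multiplier} and Lemma~\ref{lem:polynomial}. The second is $O(\|u\|)$ by Lemma~\ref{lem:linearized}.

For the third, let $\sigma=C\cof D^2h_f$ be as in Lemma~\ref{lem:linearized}. By \eqref{eq:mass}, the measures $\sigma:D^2v$ with $v\in\K$ have uniformly bounded mass. Hence $\sigma:D^2u$ has uniformly bounded total variation. The choice $v=\sqrt{1+|x|^2}$ shows that $\sigma$ has uniformly bounded mass on compact sets. Fix $\chi\in C_c^\infty(\R^n)$ with $\chi\ge1_{B_R}$. Since $\Div\sigma=0$,
\[
\int\chi\langle\sigma\nabla u,\nabla u\rangle=-\int u\big(\chi\,\sigma:D^2u+\langle\sigma\nabla\chi,\nabla u\rangle\big)\le C\|u\|.
\]
As $\pm a_f\le\sigma$ and $a_f$ is supported in $B_R$, the Cauchy--Schwarz inequality yields
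\[
\Big|\int\langle a_f\nabla\phi,\nabla u\rangle\Big|
\le\Big(\int\langle\sigma\nabla\phi,\nabla\phi\rangle\Big)^{1/2}\Big(\int\chi\langle\sigma\nabla u,\nabla u\rangle\Big)^{1/2}\le C\|u\|^{1/2}.
\]
This proves the claim.

Integrating \eqref{eq:Leibniz} along $f=f_0+su$, $0\le s\le1$, shows that $f\mapsto\int\phi\,d\Psi_\mu(f)$ is uniformly continuous on $\K$. By Lemma~\ref{lem:polynomial}, it is uniformly continuous on every $L\K$. Since $\Psi_\mu$ is bounded in total variation on $L\K$, the same holds for all $\phi\in C_c(\R^n)$. Thus the weak* limit
\[
\Psi(f):=\lim_{\delta\to0}\Psi_\mu(f*\eta_\delta)
\]
exists for Lipschitz convex $f$, and $\Psi$ is continuous on the closure of each $L\K$.

For small $\delta$, the measure $\Psi_\mu(f*\eta_\delta)$ depends only on $f|_{B_R}$. So the limit exists for all convex $f$. If $f_j\to f$, the restrictions $f_j|_{B_R}$ have extensions in the closure of one set $L\K$, and every limit point of these extensions agrees with $f$ on $B_R$. Hence $\Psi(f_j)\to\Psi(f)$. The defining formula shows that $\Psi$ is local and equals $\Psi_\mu$ on convex $C^2$ functions. It is polynomial of degree at most $d$, because $\ell*\eta_\delta=\ell$ for affine $\ell$.

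(2)$\Rightarrow$(3). Let $\eps>0$. If $u\in\K$, $u(0)=0$ and $\delta\le1$, then $u-u*\eta_\delta\in\D_1$ and $\|u-u*\eta_\delta\|\le\delta$. By Lemma~\ref{lem:polynomial}, there is $\delta$, independent of $f\in\K$, such that the distribution
\[
\Lambda:=\mathcal E_\mu(f)-\mathcal E_\mu(f)*\eta_\delta
\]
is supported in $B_R$ and satisfies $|\Lambda(u)|\le\eps\Lip(u)$ for all smooth convex Lipschitz functions $u$. Note that $\Lambda$ vanishes on affine functions. By extension and mollification, $|\Lambda(u)|\le\eps\Lip(u|_{B_R})$ whenever $u$ is smooth and convex on $B_R$.

Let $J(u)$ be the mean of $u$ over $B_{4R}$ minus $u(0)$. This functional also vanishes on affine functions. Suppose that $u$ is smooth and convex on $B_{4R}$, with $u(0)=0$ and $\nabla u(0)=0$. Then $u\ge0$ on $B_{4R}$, and Jensen's inequality on balls of radius $2R$ gives $u\le2^nJ(u)$ on $B_{2R}$. Hence $\Lip(u|_{B_R})\le2^nJ(u)/R$. It follows that
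\[
\Lambda':=\Lambda+\frac{2^n\eps}RJ
\]
is non-negative on all smooth functions that are convex on $B_{4R}$.

Therefore $D^2u|_{\overline{B_{4R}}}\mapsto\Lambda'(u)$ is a well defined positive functional on a space of continuous matrix fields that contains the constant field $I$. By the M.~Riesz extension theorem, there is a positive semi-definite matrix-valued measure $\rho$ on $\overline{B_{4R}}$ with $\Lambda'=\Div\Div\rho$. For $u\in\K$, the measure $\rho:D^2u$ is non-negative and has mass $\Lambda'(u)\le(1+2^{n+2})\eps$. So Proposition~\ref{prop:key} gives $\rho\le C_n\eps\cof D^2h$ for a convex $1$-Lipschitz function $h$. Finally,
\[
\nu:=\mathcal E_\mu(f)-\Div\Div\rho=\mathcal E_\mu(f)*\eta_\delta-\frac{2^n\eps}RJ
\]
is a measure on $\overline{B_{4R}}$. By Lemma~\ref{lem:linearized}, its total variation is bounded independently of $f$. Replacing $\eps$ by $\eps/C_n$ gives (3).

(3)$\Rightarrow$(2). Let $f_0,f_1\in\K$ and $u=f_1-f_0$. By \eqref{eq:mass},
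\[
|Z_\mu(f_1)-Z_\mu(f_0)|\le\sup_{f\in\K}|\langle\mathcal E_\mu(f),u\rangle|\le C_\eps(1+16R^2)\|u\|+C_n\eps.
\]
Since $\eps$ is arbitrary, $Z_\mu$ is uniformly continuous on $\K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:explicit}]
Part (1) is the case of Theorem~\ref{main:characterization} in which $(a_f,b_f,c_f)=(a,b,c)$. The measures $b$ and $c$ are automatically dominated, by Theorem~\ref{main:domination}.

For part (2), equip $\PLV{d}(\R^n)$ with the semi-norms $\sup_{f\in K}|\Psi(f)|(B)$. It is then a Fr\'echet space \cite[Theorem F]{K1}. The strongly continuous functionals form the closure of those with coefficient measure $P\vol$, $P\in C^\infty(\R^n,\Poly)$, see \cite[Section 2.3 and Theorem B]{K2}. By Lemma~\ref{lem:components}, Proposition~\ref{prop:key} and \eqref{eq:pointwisebound}, an equivalent family of semi-norms is $\max_{\alpha,k}\|1_B\mu_{\alpha,k}\|_*$. So $\mu$ belongs to a strongly continuous functional if and only if it can be approximated by measures $P\vol$ in these semi-norms. By Proposition~\ref{prop:key}, this is the stated condition. One function $g$ for all components is obtained by averaging.
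\end{proof}

\section{Structure of the coefficient measures}\label{sec:structure}

\subsection{The subspaces associated to a measure}

Every non-negative Radon measure $\lambda$ has a potential: apply Theorem~\ref{main:domination} to the constant functional $\lambda$ and add $q_I$ to the resulting function.

Let $g-q_I$ be convex. Then $X:=\nabla g^*$ is $1$-Lipschitz, $X(y)=x$ if and only if $y\in\partial g(x)$, and $\MA(g)=X_*\vol$. The matrix $H:=DX$ exists almost everywhere and satisfies $0\le H\le I$. Disintegrate Lebesgue measure as $\vol=\int\pi_x\,d\MA(g;x)$, where $\pi_x$ is a probability measure on $\partial g(x)$, and set
\[
\bar H(x)=\int H\,d\pi_x,\qquad T_g(x)=\ran\bar H(x),\qquad \Gamma_x(A)=\int\det(I+AH)\,d\pi_x.
\]
Since $H\ge0$, we have $\ker\bar H(x)\subset\ker H(y)$ for $\pi_x$-almost every $y$. Thus
\begin{equation}\label{eq:easyinclusion}
\ran H(y)\subset T_g(X(y))\qquad\text{for almost every }y.
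\end{equation}
By \eqref{eq:CB} and the identity $\det(I+AH)=\det(I+H^{1/2}AH^{1/2})$, it follows that $\Gamma_x\in\Min(T_g(x))$.

If $f\in C^2(\R^n)$ is convex, the map $y\mapsto y+\nabla f(X(y))$ translates each set $\partial g(x)$ onto $\partial(f+g)(x)$. It is therefore a locally Lipschitz bijection of $\R^n$. For bounded Borel sets $Y$ and continuous $\psi$, the area formula gives
\begin{multline}\label{eq:area}
\int_{\partial(f+g)(Y)}\psi\big(\nabla(f+g)^*(y),y\big)\,dy\\
=\int_Y\int\psi(x,y+\nabla f(x))\det\big(I+D^2f(x)H(y)\big)\,d\pi_x(y)\,d\MA(g;x).
\end{multline}
In particular, for $A\ge0$ the measure $\MA(q_A+g)$ has the density $x\mapsto\Gamma_x(A)$ with respect to $\MA(g)$.

\begin{lemma}\label{lem:bundle}
We have $\ran H(y)=T_g(X(y))$ for almost every $y$. If $g$ and $h$ are potentials of $\lambda$, then $T_g=T_h$ holds $\lambda$-almost everywhere.
\end{lemma}

\begin{proof}
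For convex $f$ and $G\ge0$, let $\mathcal C_f(G)$ be the set of points at which a quadratic polynomial with Hessian $G$ touches $f$ from below. Put
\[
W_f(x)=\big\{e\in\R^n:\sup\{\langle Ge,e\rangle:G\ge0,\ x\in\mathcal C_f(G)\}<\infty\big\}.
\]

\emph{Step 1.} We show that
\begin{equation}\label{eq:contact}
\MA(q_G+g)\le\MA(f+g)\qquad\text{on }\mathcal C_f(G).
\end{equation}
For $r>0$, consider the points $x$ for which there is an affine function $\ell_x$ with $q_G+\ell_x\le f$ on $B_{2r}(x)$ and equality at $x$. They form a closed set, because $\partial f$ is locally bounded. The union of these sets over rational $r$ is $\mathcal C_f(G)$. It thus suffices to consider a non-empty Borel subset $Y$ of one of them that lies in a ball $U$ of radius $r$.

The function $\gamma=\sup_{x\in Y}\ell_x$ is finite and convex, and $q_G+\gamma\le f$ on $U$ with equality on $Y$. Hence $\partial(q_G+\gamma+g)(x)\subset\partial(f+g)(x)$ for $x\in Y$, and
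\[
\MA(q_G+g;Y)\le\MA(q_G+\gamma+g;Y)\le\MA(f+g;Y).
\]

\emph{Step 2.} We show that for every convex $f$,
\begin{equation}\label{eq:TinW}
T_g(x)\subset W_f(x)\qquad\text{for $\MA(g)$-almost every }x.
\end{equation}
Let $f'=f+q_I$, and let $\omega$ be the density of the absolutely continuous part of $\MA(f'+g)$ with respect to $\MA(g)$. By \eqref{eq:contact}, almost every $x$ satisfies
\[
G':\bar H(x)\le\Gamma_x(G')\le\omega(x)<\infty
\]
for all rational $G'\ge0$ with $x\in\mathcal C_{f'}(G')$. If $x\in\mathcal C_f(G)$, choose a rational $G'$ with $G\le G'\le G+I$. Then $x\in\mathcal C_{f'}(G')$, so $G:\bar H(x)\le\omega(x)$. For $e\in T_g(x)$, the matrix $ee^T$ is bounded by a multiple of $\bar H(x)$. Hence $e\in W_f(x)$.

\emph{Step 3.} Let $X$ be differentiable at $y$. Put $x=X(y)$ and $G=(H(y)+\eps I)^{-1}$, where $\eps>0$. For small $\xi$, the second order expansion of $g^*$ gives
\[
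g^*(y+G\xi)\le g^*(y)+\langle x,G\xi\rangle+q_G(\xi),
\]
and therefore
\[
g(x+\xi)\ge\langle x+\xi,y+G\xi\rangle-g^*(y+G\xi)\ge g(x)+\langle y,\xi\rangle+q_G(\xi).
\]
So $x\in\mathcal C_g(G)$. Letting $\eps\to0$ shows that $W_g(x)\subset\ran H(y)$. Together with \eqref{eq:easyinclusion} and \eqref{eq:TinW}, this yields
\[
W_g(X(y))=\ran H(y)=T_g(X(y))\qquad\text{for almost every }y.
\]
If $g$ and $h$ are potentials of $\lambda$, then $T_g\subset W_h=T_h$ holds $\lambda$-almost everywhere. Equality follows by symmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{main:structure}}

If $\lambda\ll\lambda'$, every potential of $\lambda'$ is a potential of $\lambda$. Hence condition (1) of Theorem~\ref{main:structure} depends only on $\mu$, and not on the choice of $\lambda$. Let $\Poly(E)$ be the span of the polynomials $(t,p)^\alpha Q(A)$ with $|\alpha|\le d$ and $Q\in\Min(E)$. Then (1) says that $P(x)\in\Poly(T(\lambda,x))$ almost everywhere.

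\begin{lemma}\label{lem:generators}
Let $g-q_I$ be convex. There are finitely many admissible coefficient measures $\theta_i\MA(g)$ such that the polynomials $\theta_i(x)$ span $\Poly(T_g(x))$ for $\MA(g)$-almost every $x$.
\end{lemma}

\begin{proof}
Fix $G\in\G$ and $\alpha=(j,\beta)$ with $j+|\beta|\le d$. For convex $f$, let $x_f(y)$ be the unique minimizer of $f+q_G+g-\langle y,\cdot\rangle$, and define
\[
\Theta(f;Y)=\int_{\partial(f+q_G+g)(Y)}f(x_f(y))^j\,y^\beta\,dy.
\]
This functional is local. Adding an affine function $\ell$ to $f$ amounts to replacing the integrand by $(f+\ell)(x_f(y))^j(y+\nabla\ell)^\beta$, so $\Theta$ is polynomial of degree at most $d$. For $\phi\in C_c(\R^n)$ we have
\[
\int\phi\,d\Theta(f)=\int\phi(x_f(y))f(x_f(y))^jy^\beta\,dy.
\]
If $f_i\to f$, then $x_{f_i}\to x_f$ pointwise, and the integrands are uniformly bounded with supports in a fixed ball. Thus $\Theta\in\PLV{d}(\R^n)$.

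By \eqref{eq:area}, applied to $f+q_G$, the coefficient measure of $\Theta$ is $\theta_{\alpha,G}\MA(g)$, where
\[
\theta_{\alpha,G}(x)[t,p,A]=t^j\int(p+y+Gx)^\beta\det\big(I+(A+G)H(y)\big)\,d\pi_x(y).
\]
By Lemma~\ref{lem:bundle}, almost every $x$ has the property that $\ran H(y)=E:=T_g(x)$ for $\pi_x$-almost every $y$. Fix such an $x$. The homogeneous part of $\Gamma_x$ of degree $\dim E$ is
\[
\det(A|_E)\int\det(H|_E)\,d\pi_x,
\]
which is non-zero. By Lemma~\ref{lem:algebra}(2), the polynomials $\Gamma_x(\cdot+G)$, $G\in\G$, span $\Min(E)$. Moreover, $\theta_{\alpha,G}(x)$ differs from $t^jp^\beta\Gamma_x(A+G)$ by an element of $\Poly(E)$ of degree less than $|\beta|$ in $p$. The claim follows by induction on $|\beta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:structure}]
(1)$\Rightarrow$(2). We may assume that $\lambda=\MA(g)$ with $g-q_I$ convex. By Lemma~\ref{lem:generators}, $P=\sum_i\phi_i\theta_i$ almost everywhere. The functions $\phi_i$ may be taken to be Borel, for instance by choosing the solution of least Euclidean norm at each point. By Lusin's theorem, there is a closed set $F$ with $|\mu|(\R^n\setminus F)<\eps/2$ on which all $\phi_i$ are continuous. Let $\psi_i\in C(\R^n)$ extend $\phi_i|_F$. Then $\mu'=\sum_i\psi_i\theta_i\MA(g)$ is admissible and agrees with $\mu$ on $F$.

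Choose an open set $U\supset F$ with $|\mu'|(U\setminus F)<\eps/2$, and a continuous function $\chi$ with $1_F\le\chi\le1_U$. Then $\tilde\mu=\chi\mu'$ has the required properties.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). Suppose first that $\mu$ is admissible. By Theorem~\ref{main:domination}, it satisfies \eqref{eq:dominated}. After adding $q_I$ to $g$, we may assume that $g-q_I$ is convex. Since
\[
|\mu_{\alpha,k}[A]|\le w\MA(q_A+g)\ll\MA(g),
\]
we may take $\lambda=\MA(g)$. For almost every $x$, the components of $P(x)$ then satisfy $|P_{\alpha,k}(x)[A]|\le w(x)\Gamma_x(A)$ for all rational $A\ge0$, and hence for all $A\ge0$. So (1) follows from Lemma~\ref{lem:algebra}(1).

In general, choose $\lambda$ such that $\mu$ and all approximating measures are absolutely continuous with respect to it. A subsequence of the densities converges almost everywhere, and the spaces $\Poly(T(\lambda,x))$ are closed. Thus (1) passes to the limit.
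\end{proof}

\subsection{Dimension and rectifiability}

Theorem~\ref{main:domination} reduces Corollary~\ref{main:size} to known properties of Hessian measures, compare \cite{CH}. We include the short argument. It uses the following theorem of Alberti \cite{Alb}: for convex $g$ and $1\le k\le n-1$, the set
\[
\Sigma=\{x:\dim\partial g(x)\ge n-k\}
\]
is covered, up to an $\mathcal H^k$-null set, by countably many $k$-dimensional $C^2$ submanifolds.

\begin{proof}[Proof of Corollary~\ref{main:size}]
Let $g$ be as in \eqref{eq:dominated}, with $g-q_I$ convex, and put $\sigma=\binom nk\MA_k(q_I,g)$. Evaluating \eqref{eq:dominated} on $\G$ gives $|\mu_{\alpha,k}|\le Cw\sigma$, so it suffices to consider $\sigma$. We have
\[
r^{-k}\sigma(B_r(x))\le\MA(q_I/r+g;B_r(x))\le C,
\]
since $\partial(q_I/r+g)(B_r(x))$ has bounded diameter for $r\le1$ and $x$ in a compact set. The functional $f\mapsto\MA_E(f|_E)$, where $\MA_E$ is the Monge--Amp\`ere operator of a $k$-dimensional subspace $E$, shows that the exponent is optimal.

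In particular, $\sigma\ll\mathcal H^k$. By Alberti's theorem, it remains to show that $\sigma(Y)=0$ for Borel sets $Y$ with $\mathcal H^k(Y)<\infty$ and $Y\cap\Sigma=\emptyset$. Apply \eqref{eq:area} to $f=sq_I$ and compare the coefficients of $s^k$. This gives
\[
\sigma(Y)=\sum_E\int_{X^{-1}(Y)}\det(H|_E)\,dy,
\]
where $E$ runs through the $k$-dimensional coordinate subspaces. For $z\in E^\perp$, the map $y\mapsto\operatorname{pr}_EX(y+z)$ is the Lipschitz gradient of a convex function on $E$. Its fibers are convex, so it is injective on the set where its Jacobian $\det(H|_E)$ is positive. By the area formula and Fubini's theorem,
\begin{align*}
\int_{X^{-1}(Y)}\det(H|_E)\,dy&\le\int_{E^\perp}\mathcal H^k\big(Y\cap X(E+z)\big)\,dz\\
&=\int_Y\vol_{n-k}\big(\operatorname{pr}_{E^\perp}\partial g(x)\big)\,d\mathcal H^k(x)=0.\qedhere
\end{align*}
\end{proof}

\end{document}
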